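\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title[A Short Proof of Huang's Hall Condition]
{A Short Proof of Huang's Hall Condition for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's necessary and sufficient Hall condition for hypergraphs indexed by the edges of a tree.
The original proof builds matroids recursively along the tree.
Ours is an induction based on one counting lemma about vertex covers.
It uses no matroids and assumes neither Hall's theorem nor K\H{o}nig's.
\end{abstract}

\maketitle

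\section{Introduction}
By Hall's Marriage Theorem~\cite{Hall}, the obvious counting condition decides whether finitely many sets have a \emph{system of distinct representatives} (SDR).
When the sets are replaced by hypergraphs and the representatives by disjoint hyperedges, the obvious condition on matching numbers no longer suffices, and the theorem of Aharoni and Haxell~\cite{AharoniHaxell} requires a stronger hypothesis.
Huang~\cite{Huang} recently showed that the obvious condition does suffice for a class of families organized along a tree.
We give an elementary proof of this result.

Fix a finite tree \(T\) and a finite set \(U\) of \emph{resources}.
Each \(x\in U\) has a \emph{support} \(Q_x\), which is a nonempty subtree of \(T\), and each \(t\in V(T)\) has a \emph{bag}
\[
  P_t:=\{x\in U:t\in V(Q_x)\}.
\]
A \emph{tree-structured hypergraph system}, or simply a \emph{system}, is a family \(\mathcal A=(A_e)_{e\in E(T)}\) of hypergraphs on \(U\) with the following properties at every edge \(e=tu\):
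\begin{enumerate}
  \item[(i)] the singleton \(\{x\}\) is a hyperedge of \(A_e\) exactly when \(x\in P_t\cap P_u\), that is, when \(e\in E(Q_x)\);
  \item[(ii)] any other hyperedge of \(A_e\) consists of two resources, one from \(P_t\) and the other from \(P_u\).
\end{enumerate}
We call these hyperedges \emph{loops} and \emph{pairs}, respectively.
For \(q:E(T)\to\mathbb Z_{>0}\), a \emph{\(q\)-SDR} is a selection of \(q_e:=q(e)\) hyperedges from each \(A_e\) in which no resource is used twice.

For \(F\subseteq E(T)\), let \(A(F)\) be the union of the hypergraphs \(A_e\) with \(e\in F\), and put \(q(F):=\sum_{e\in F}q_e\).
We write \(\nu\) for the matching number and \(\tau\) for the vertex cover number.
Finally, \(H(\mathcal A,q)\) denotes the hypergraph whose vertices are the resources together with new vertices \(z_{e,i}\), for \(e\in E(T)\) and \(1\le i\le q_e\).
Its hyperedges are the sets \(\{x\}\) with \(x\in U\) and the sets \(\{z_{e,i}\}\cup a\) with \(a\in E(A_e)\).

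\begin{theorem}[Huang]
\label{thm:qSDR}
For every system \(\mathcal A\) on \(T\) and every \(q:E(T)\to\mathbb Z_{>0}\), these four conditions are equivalent:
\begin{itemize}
  \item There is a \(q\)-SDR for \(\mathcal A\).
    \hfill\textup{[SDR]}
  \item There is a perfect matching in \(H(\mathcal A,q)\).
    \hfill\textup{[Matching]}
  \item \(\nu(A(F))\ge q(F)\) for all \(F\subseteq E(T)\).
    \hfill\textup{[Hall]}
  \item \(\tau(A(F))\ge q(F)\) for all \(F\subseteq E(T)\).
    \hfill\textup{[Cover]}
\end{itemize}
\end{theorem}

The equivalence of the first three conditions is \cite[Theorem~1.1]{Huang}.
The fourth is implicit in that paper, and it is the one we carry through the induction.

Huang's proof attaches a dual pair of matroids to each rooted subtree.
It passes them toward the root using the Rado--Perfect theorem, truncation and matroid union, while maintaining a separate invariant that ties their ranks to vertex covers.
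We know of no other earlier proof.

Our proof simplifies the system by two moves, each preserving [Cover].
If a resource lies in two pairs, one of the pairs can be deleted.
If no resource does, a loop can be exchanged for a pair.
When neither move applies, all hyperedges are disjoint and there is nothing left to prove.

Methodologically, deleting choices while preserving the hypothesis goes back to Rado's proof of Hall's theorem~\cite{Rado}.
The closest earlier argument is Lov\'asz's proof of K\H{o}nig's theorem~\cite{Lovasz}, which recombines two vertex covers along the two sides of a bipartite graph; when \(T\) is a single edge, our Lemma~\ref{lem:deletion} is essentially his argument.
For larger trees there is no fixed bipartition, and the two covers belong to different subfamilies \(F_1\) and \(F_2\).
The new step is to choose the bipartition from \(F_1\cap F_2\) and use it to recombine the covers and the subfamilies at the same time.
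Two small devices that we use also occur in \cite{Huang}, outside the proof of the main theorem: obtaining a bipartition by contracting edges of \(T\), and replacing a loop by an edge to a new vertex.

Theorem~\ref{thm:qSDR} contains Hall's theorem with multiplicities, and it gives a polynomial time solvable case of full rainbow matching~\cite{Huang}.
Huang also used it to lower the toughness that forces a chordal graph to be Hamilton-connected from \(10\), due to Kabela and Kaiser~\cite{KabelaKaiser}, to \(5\).
Chen and Tang~\cite{ChenTang} have since reached \(2\), working with ordinary bipartite matchings and clique trees.

\section{\texorpdfstring{A Cover Criterion for \(q\)-SDRs}{A Cover Criterion for q-SDRs}}
The tree \(T\) and the function \(q\) are fixed throughout this section.

\subsection{Preliminaries}
A \emph{cover} of a hypergraph is a set of vertices meeting every hyperedge, loops included.
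Every hyperedge of a system is considered together with its index.
Thus a two-element set occurring in both \(A_e\) and \(A_f\), where \(e\ne f\), counts as two distinct pairs, and deleting one of them leaves the other in place.
Since (ii) does not require any pair to be present, deleting a pair from a system gives a system with the same supports.

\subsection{The Deletion Lemma}

\begin{lemma}
\label{lem:deletion}
Let \(\mathcal A\) be a system satisfying \textup{[Cover]}, and let \(a_1,a_2\) be distinct pairs containing the same resource \(x\).
Then at least one of the systems \(\mathcal A-a_1\) and \(\mathcal A-a_2\) satisfies \textup{[Cover]}.
\end{lemma}

\begin{proof}
Suppose not.
Then for \(i=1,2\) there are \(F_i\subseteq E(T)\) and \(C_i\subseteq U\) such that \(|C_i|\le q(F_i)-1\) and \(C_i\) meets every hyperedge indexed by \(F_i\), except possibly \(a_i\).
We have \(x\notin C_i\), since otherwise \(C_i\) would cover \(A(F_i)\), contrary to [Cover].
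Set
\[
  I:=C_1\cap C_2,\qquad J:=C_1\cup C_2\cup\{x\},
\]
so that
\begin{equation}
\label{eq:small}
  |I|+|J|=|C_1|+|C_2|+1<q(F_1)+q(F_2).
\end{equation}
Every hyperedge \(a\) of \(A_e\) satisfies the following.
\begin{enumerate}
  \item[(a)] If \(e\in F_1\cup F_2\), then \(a\) meets \(J\).
  \item[(b)] If \(e\in F_1\cap F_2\), then \(a\) meets \(I\) or is a pair contained in \(J\).
\end{enumerate}
Indeed, (a) holds because \(C_i\cup\{x\}\) covers \(A(F_i)\).
For (b), if \(a\) is neither \(a_1\) nor \(a_2\), then it meets both \(C_1\) and \(C_2\), either in a common resource or in two different ones.
If \(a\) is \(a_1\), say, then it meets \(C_2\); as \(x\notin C_2\), it consists of \(x\) and a member of \(C_2\).

Color the vertices of \(T\) red and blue so that the edges with differently colored ends are exactly those of \(F_1\cap F_2\).
To do so, color each vertex by the parity of the number of such edges on its path to a fixed root.
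If \(y\in U\setminus I\), then \(Q_y\) has no edge in \(F_1\cap F_2\), for the loop \(\{y\}\) at such an edge would violate (b).
Being connected, \(Q_y\) is therefore monochromatic, and we give \(y\) its color.
For \(c\in\{\red,\blue\}\), define
\begin{align*}
  C_c&:=I\cup\{y\in J\setminus I:y\text{ has color }c\},\\
  F_c&:=\{e\in F_1\cup F_2:e\text{ has an end of color }c\}.
\end{align*}

We claim that \(C_c\) covers \(A(F_c)\).
Let \(e=tu\in F_c\), where \(t\) has color \(c\), and let \(a\) be a hyperedge of \(A_e\) that misses \(I\).
If \(e\in F_1\cap F_2\), then by (b) \(a\) is a pair contained in \(J\), and by (ii) it has a member in \(P_t\), which has color \(c\).
Otherwise \(u\) has color \(c\) too, hence so does every member of \(a\subseteq P_t\cup P_u\), and by (a) one of them lies in \(J\).
In both cases \(a\) meets \(C_c\), as claimed.

A resource of \(I\) belongs to both sets \(C_c\), and a resource of \(J\setminus I\) to exactly one.
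Likewise, an edge of \(F_1\cap F_2\) belongs to both sets \(F_c\), and any other edge of \(F_1\cup F_2\) to exactly one.
The claim and [Cover] now give
\[
  |I|+|J|=|C_{\red}|+|C_{\blue}|\ge q(F_{\red})+q(F_{\blue})=q(F_1)+q(F_2),
\]
which contradicts \eqref{eq:small}.
\end{proof}

\subsection{Induction and Proof of Theorem~\ref{thm:qSDR}}

\begin{proof}[Proof of Theorem~\ref{thm:qSDR}]
A perfect matching of \(H(\mathcal A,q)\) contains exactly one hyperedge \(\{z_{e,i}\}\cup a\) for each \(z_{e,i}\), and these sets \(a\) form a \(q\)-SDR.
In the other direction, a \(q\)-SDR supplies disjoint hyperedges through all the \(z_{e,i}\), and singletons cover the remaining resources.
So [SDR] and [Matching] are equivalent.
The members of a \(q\)-SDR indexed by \(F\) form a matching of size \(q(F)\) in \(A(F)\), so [SDR] implies [Hall].
Since \(\tau\ge\nu\), [Hall] implies [Cover].

We prove that [Cover] implies [SDR] by induction on \(2\ell+p\), where \(\ell\) and \(p\) are the total numbers of loops and pairs in the system.
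The resource set and the supports may change during the induction.

\smallskip
\noindent\emph{Case 1: some resource lies in two pairs.}
By Lemma~\ref{lem:deletion}, we can delete one of them and keep [Cover].
The smaller system has a \(q\)-SDR by induction, and this is also a \(q\)-SDR for \(\mathcal A\).

\smallskip
\noindent\emph{Case 2: no resource lies in two pairs, but some resource \(x\) carries a loop.}
Then \(Q_x\) has an edge, and hence at least two leaves.
If \(x\) lies in a pair, condition (ii) for that pair uses the membership of \(x\) in just one bag \(P_v\); choose a leaf \(t\ne v\) of \(Q_x\).
If \(x\) lies in no pair, choose any leaf \(t\) of \(Q_x\).
Let \(e=tu\) be the edge of \(Q_x\) at \(t\).

Form \(\mathcal A'\) as follows.
Remove \(t\) from \(Q_x\), add a new resource \(x'\) with support \(\{t\}\), and replace the loop \(\{x\}\) of \(A_e\) by the pair \(\{x',x\}\).
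Condition (i) still holds, because the only change to the edge sets of the supports is that \(Q_x\) loses \(e\).
Condition (ii) holds for the old pairs by the choice of \(t\), and for the new pair because \(x'\in P_t\) and \(x\in P_u\).
So \(\mathcal A'\) is a system, and \(2\ell+p\) has dropped by one.

Substituting \(x\) for \(x'\) turns any cover of \(A'(F)\) into a cover of \(A(F)\) that is no larger.
Hence \(\mathcal A'\) satisfies [Cover], and it has a \(q\)-SDR by induction.
Replacing \(\{x',x\}\), if it was selected, by \(\{x\}\) gives a \(q\)-SDR for \(\mathcal A\).

\smallskip
\noindent\emph{Case 3: no resource lies in two pairs, and there are no loops.}
Now all hyperedges of the system are pairwise disjoint.
By [Cover] with \(F=\{e\}\), we have \(|E(A_e)|=\tau(A_e)\ge q_e\).
Selecting any \(q_e\) hyperedges from each \(A_e\) gives a \(q\)-SDR.
\end{proof}

\subsection{The Role of Acyclicity}
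The proof uses the absence of cycles twice: to color the vertices in Lemma~\ref{lem:deletion}, and to find two leaves of a support in Case~2.
Both steps remain valid when \(T\) is a forest and the supports are connected, with one root chosen in each component.
The forest version of the theorem therefore has the same proof.

The coloring step amounts to the fact that every set of edges of a forest is a cut.
This fails in any graph with a cycle, since a single edge of a cycle is not a cut.
Huang~\cite[Section~2.3]{Huang} showed that the theorem itself fails for every such index graph.

\end{document}
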